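\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\eo}{\mathrm{EO}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\so}{\widetilde{O}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\ds}{\mathsf{D}}
\DeclareMathOperator{\sgn}{sgn}

\title{Approximate Submodular Function Minimization by Radix Sort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

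\begin{abstract}
Consider a submodular function on $n$ elements with values in $[-1,1]$, and let $\eo$ be the cost of one evaluation. Hamoudi, Rebentrost, Rosmanis and Santha showed how to minimize it within expected additive error $\eps$ in classical time $\so(n^{3/2}/\eps^2\cdot\eo)$ and in quantum time $\so(n^{5/4}/\eps^{5/2}\cdot\log(1/\eps)\cdot\eo)$. Axelrod, Liu and Sidford then obtained a nearly linear classical bound. These algorithms all estimate a subgradient by comparing the current point of a descent with earlier ones.

We give a short, self-contained proof of the bound $\so(n/\eps^2\cdot\eo)$, which implies both theorems of Hamoudi et al. We show that once a single Lov\'asz subgradient is known, any other can be sampled with $O(\log n)$ queries. The reason is that radix sort reaches any permutation in $O(\log n)$ passes, and the effect of a pass is bounded by two nonnegative vectors whose partial sums cost four queries each. The minimization algorithm is then ordinary stochastic subgradient descent.
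\end{abstract}

\section{Introduction}

\subsection{Submodular Minimization}

A function $F:2^V\to\R$ on a ground set $V$ of size $n$ is \emph{submodular} if its marginal values decrease:
\begin{equation}\label{Eq:sub}
F(S\cup\{i\})-F(S)\ \ge\ F(S'\cup\{i\})-F(S')\qquad\text{whenever } S\subseteq S'\subseteq V\setminus\{i\}.
\end{equation}
Cut capacities, matroid ranks and entropies are examples. If one evaluation of $F$ costs $\eo$, a recent randomized algorithm of Ene and Nguyen~\cite{EN26} finds an exact minimizer in time $\so(n^2\cdot\eo+n^3)$. Here and below, $\so$ suppresses powers of $\log n$ only.

We study the approximate problem. The values of $F$ lie in $[-1,1]$, and the goal is a random set $\bar S$ with $\E[F(\bar S)]\le\min_S F(S)+\eps$.

\subsection{Previous Work}

Every permutation $P$ of $V$ has a vector $g(P)$ of marginal values, which is a subgradient of the Lov\'asz extension of $F$~\cite{Lov83}. Subgradient descent converges in $O(n/\eps^2)$ steps~\cite{HK12}, but computing $g(P)$ takes $n$ queries per step. Faster algorithms replace it with a sparse random estimate.

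\paragraph{Subgradient differences in \cite{CLSW17,HRRS19}.}
Chakrabarty, Lee, Sidford and Wong~\cite{CLSW17} remark that they would have liked a fast one-shot estimate of the subgradient, but do not know one. They estimate instead the difference between the subgradients at two points that differ in $k$ coordinates. To do so, they separate upward from downward moves, cut each resulting difference into $O(k)$ intervals of constant sign, weigh the intervals, and sample inside one by binary search. This gives time $\so(n^{5/3}/\eps^2\cdot\eo)$. Hamoudi, Rebentrost, Rosmanis and Santha~\cite{HRRS19} take differences from a periodically renewed checkpoint, which lowers the exponent of $n$ to $3/2$. They reach $5/4$ by adding a quantum multi-sampling algorithm and an analysis of descent with biased estimates.

\paragraph{Dyadic checkpoints in \cite{ALS20}.}
The closest work, and the simplest earlier route to these bounds that we know, is by Axelrod, Liu and Sidford~\cite{ALS20}. They build the difference sampler of \cite{CLSW17} for a dyadic family of time intervals and amortize its preprocessing cost. The current subgradient is a telescoping sum over the intervals given by the binary expansion of the step counter. The resulting complexity is $n/\eps^2$ up to powers of $\log n$ and $\log(1/\eps)$.

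\subsection{Our Contributions}

We construct the one-shot estimate asked for in \cite{CLSW17}. This removes the checkpoints, the sampler for sparse differences with its interval decomposition, and the amortization of queries. The nearly linear complexity is due to \cite{ALS20}. Our contribution is the estimator and the simpler proof that it gives.

\paragraph{Sampling algorithm.}
A pass of radix sort splits a permutation into two subsequences $A$ and $B$, and replaces it with the concatenation $AB$. By submodularity, each marginal value before the pass lies between its values in the orders $AB$ and $BA$. Moreover, $g(AB)-g(BA)$ is nonnegative on $A$ and nonpositive on $B$, and its partial sums along either sequence telescope. One binary search therefore samples from it, however many elements have moved. Summing over the passes gives an upper bound on $|g(P)|$, to which we apply rejection sampling.

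\paragraph{Minimization algorithm.}
Stochastic subgradient descent with these samples yields the following result. It implies the classical and the quantum minimization theorems of \cite{HRRS19}, in the same oracle model and for every $\eps$ (Corollary~\ref{Cor:both}). The quantum multi-sampling algorithm of that paper is no longer needed, and we do not reprove it.

\medskip
\noindent\textbf{Statement of Theorem~\ref{Thm:main}.} \emph{For any submodular $F:2^V\to[-1,1]$ and any $\eps>0$, a classical algorithm finds a set $\bar S$ with $\E[F(\bar S)]\le\min_{S\subseteq V}F(S)+\eps$ in time $O\bigl(n\log^2(n)/\eps^2\cdot(\eo+\log n)\bigr)$.}

\paragraph{Earlier ideas that we use.}
Binary search on a subgradient difference of known sign comes from \cite{CLSW17}. Telescoping over logarithmically many differences appears in \cite{ALS20}, where the bits are those of the step counter; here they are those of the coordinates. Graur, Jiang and Sidford~\cite{GJS23} sample through a nonnegative proxy vector with cheap partial sums, in the setting of sparse minimizers. The descent analysis is the standard one~\cite{Bub15}. We prove everything that we use, except the textbook properties of balanced search trees~\cite{CLRS09}.

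\subsection{Organization of the Paper}

The new argument is in Section~\ref{Sec:sampling}. Together with the descent of Section~\ref{Sec:frame}, it already gives the query bound. Section~\ref{Sec:final} accounts for the running time.

\subsection{Open Questions}

One logarithmic factor in our query bound comes from the number of passes, and the other from binary search. Can either be removed? Does an estimator that is independent of the trajectory allow a method with a better dependence on $\eps$?

\section{Preliminaries}

\paragraph{Notations.}
We take $V=[n]=\{1,\dots,n\}$ with $n\ge2$. For $u\in\R^n$ and $S\subseteq V$, write $u(S)=\sum_{i\in S}u_i$. Absolute values, inequalities and remainders of vectors are taken coordinatewise. The indicator vectors of $i$ and $S$ are $\vec 1_i$ and $\vec 1_S$.

If $P$ is a sequence of distinct elements, the \emph{prefix} $P[k]$ is the set $\{P_1,\dots,P_k\}$, with $P[0]=\varnothing$. In a set expression, a sequence stands for the set of its terms. The permutation \emph{consistent} with $x\in\R^n$ lists the elements $i$ by decreasing $x_i$, breaking ties by increasing $i$. We write $\id=(1,\dots,n)$.

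\paragraph{Lov\'asz subgradient.}
For a permutation $P$, define $g(P)\in\R^n$ by
\[ g(P)_{P_k}=F(P[k])-F(P[k-1]). \]
Thus $g(P)_i$ is the marginal value of $i$ with respect to its predecessors in $P$. We need two known facts, the first from \cite{Edm70} and the second from \cite{JB11,HK12}.

\begin{lemma}\label{Lem:greedy}
Let $F:2^V\to[-1,1]$ be submodular and let $g=g(P)$. Then:
\begin{enumerate}
\item $g(S)\le F(S)-F(\varnothing)$ for all $S\subseteq V$, with equality if $S$ is a prefix of $P$.
\item $\|g\|_1\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build $S$ by inserting its elements in the order of $P$. By \eqref{Eq:sub}, inserting $i$ changes $F$ by at least $g_i$, and by exactly $g_i$ if $S$ is a prefix. Summing proves the first claim. Taking $S=\{i:g_i>0\}$ then gives $\|g\|_1=2g(S)-g(V)\le 2F(S)-F(\varnothing)-F(V)\le4$.
\end{proof}

\paragraph{Models of Computation.}
As in \cite{CLSW17,HRRS19}, a query specifies a position $k$ and a linked list holding a permutation $P$. It returns $F(P[k])$ at cost $\eo\ge1$. The quantum oracle also accepts a superposition of positions. An arithmetic operation or a uniform random draw has unit cost. We may assume $\eps\le1/2$: any set is a solution when $\eps\ge2$, and for $1/2<\eps<2$ we use accuracy $1/2$.

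\section{Sampling the Lov\'asz Subgradient}
\label{Sec:sampling}

Our aim is to produce the following kind of estimate of $g(P)$, with $C=O(\log n)$.

\begin{definition}
Let $g\in\R^n$ and let $C\ge\|g\|_1$ be positive. A \emph{$C$-sample} of $g$ is a random vector $\hg$ that equals $\sgn(g_i)\vec 1_i$ with probability $|g_i|/C$ for each $i$, and equals $0$ otherwise. In particular, $\E[\hg]=g/C$ and $\E\|\hg\|_2^2=\|g\|_1/C$.
\end{definition}

We start with a single pass of radix sort. Let $A$ and $B$ be two sequences, possibly empty, whose concatenation $AB$ is a permutation of $V$. Define $w_{A,B}\in\R^n$ to equal $g(AB)-g(BA)$ on $A$ and $0$ on $B$.

\begin{lemma}\label{Lem:pass}
The vector $w_{A,B}$ is nonnegative, and for $0\le k\le|A|$,
\begin{equation}\label{Eq:partial}
w_{A,B}(A[k])=F(A[k])-F(\varnothing)-F(B\cup A[k])+F(B)\ \le\ 4 .
\end{equation}
Moreover, every permutation $R$ that has $A$ and $B$ as subsequences satisfies
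\begin{equation}\label{Eq:pass}
|g(AB)-g(R)|\ \le\ |g(AB)-g(BA)|\ =\ w_{A,B}+w_{B,A}.
\end{equation}
\end{lemma}

\begin{proof}
Let $i=A_k$. Its set of predecessors is $A[k-1]$ in $AB$, is $B\cup A[k-1]$ in $BA$, and lies between these two sets in $R$. Hence \eqref{Eq:sub} gives
\[ g(AB)_i\ \ge\ g(R)_i\ \ge\ g(BA)_i . \]
By symmetry, the reverse inequalities hold for $i\in B$. This proves nonnegativity and \eqref{Eq:pass}. The sums of $g(AB)$ and of $g(BA)$ over $A[k]$ both telescope, which gives \eqref{Eq:partial}.
\end{proof}

Now fix $b$-bit labels $y\in\{0,\dots,2^b-1\}^n$, and let $P$ be consistent with $y$. For $0\le\ell\le b$, let $P^\ell$ be consistent with $y\bmod 2^\ell$, so that $P^0=\id$ and $P^b=P$. For $\ell\in[b]$, split $P^{\ell-1}$ into two subsequences: $A^\ell$ contains the elements whose label has a $1$ in the bit of weight $2^{\ell-1}$, and $B^\ell$ contains the others. Since this is the leading bit of $y\bmod 2^\ell$, we have $P^\ell=A^\ell B^\ell$. Set $Q^\ell=B^\ell A^\ell$.

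Applying \eqref{Eq:pass} with $R=P^{\ell-1}$ for each $\ell$, we obtain from the triangle inequality that
\begin{equation}\label{Eq:envelope}
|g(P)|\ \le\ W:=|g(\id)|+\sum_{\ell=1}^{b}\bigl|g(P^\ell)-g(Q^\ell)\bigr| .
\end{equation}
By the equality in \eqref{Eq:pass}, $W$ is the sum of the vectors $w$ in the following $2b+1$ pairs $(w,L)$:
\begin{equation}\label{Eq:pairs}
\bigl(|g(\id)|,\ \id\bigr),\qquad \bigl(w_{A^\ell,B^\ell},\ A^\ell\bigr),\qquad \bigl(w_{B^\ell,A^\ell},\ B^\ell\bigr)\qquad(\ell\in[b]).
\end{equation}
In each pair, $w$ is nonnegative, is supported on the sequence $L$, and has sum at most $4$ (Lemmas~\ref{Lem:greedy} and~\ref{Lem:pass}). Algorithm~\ref{Algo:sample} is rejection sampling under $W$.

\begin{algorithm}[htbp]
\caption{Sampling the Lov\'asz subgradient.}
\label{Algo:sample}
\textbf{Input:} labels $y\in\{0,\dots,2^b-1\}^n$, the vector $g(\id)$.\\
\textbf{Output:} a sample of $g(P)$, where $P$ is consistent with $y$.
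\begin{algorithmic}[1]
\State Choose a pair $(w,L)$ from \eqref{Eq:pairs} and a real $r\in[0,4)$, uniformly and independently.
\State If $r\ge w(L)$, output $0$ and stop.
\State Find by binary search the least $k$ with $w(L[k])>r$. Set $i=L_k$.
\State Output $\sgn(g(P)_i)\vec 1_i$ with probability $|g(P)_i|/W_i$, and $0$ otherwise.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{Thm:sample}
Algorithm~\ref{Algo:sample} outputs a $C$-sample of $g(P)$ with $C=4(2b+1)$. It makes $O(b+\log n)$ queries, all to prefixes of the permutations $P^\ell$ and $Q^\ell$.
\end{theorem}

\begin{proof}
Given the pair $(w,L)$, line 3 selects $i$ with probability $w_i/4$. Overall, it therefore selects $i$ with probability $W_i/C$. The ratio in line 4 is at most $1$ by \eqref{Eq:envelope}, so $i$ is selected and accepted with probability $|g(P)_i|/C$.

A partial sum $w(L[k])$ needs no query for the first pair. For the other pairs, \eqref{Eq:partial} expresses it through four prefixes of $P^\ell$ and $Q^\ell$. Lines 2 and 3 thus make $O(\log n)$ queries. Line 4 needs the $i$-th coordinate of each $g(P^\ell)$ and $g(Q^\ell)$, at two queries each.
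\end{proof}

Every permutation $P$ is consistent with the labels $y_{P_k}=n-k$, which have $\lceil\log_2 n\rceil$ bits. Hence, once $g(\id)$ is known, an $O(\log n)$-sample of any $g(P)$ costs $O(\log n)$ queries.

\section{Framework for Approximate Submodular Minimization}
\label{Sec:frame}

Algorithm~\ref{Algo:descent} is projected stochastic subgradient descent, scaled so that its iterates are integer vectors. A step changes at most one coordinate, by one unit. We write $P(x)$ for the permutation consistent with $x$.

\begin{algorithm}[htbp]
\caption{Subgradient descent on the grid $\{0,\dots,K\}^n$.}
\label{Algo:descent}
\textbf{Input:} an accuracy $\eps$, a procedure that draws $C$-samples.\\
\textbf{Output:} a set $\bar S\subseteq V$.
\begin{algorithmic}[1]
\State Set $K=\lceil4/\eps\rceil$, $N=\lceil CnK/\eps\rceil$ and $x^{(0)}=0$. Choose $\tau\in\{0,\dots,N-1\}$ uniformly.
\For{$t=0,\dots,N-1$}
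\State Draw a $C$-sample $\hg^{(t)}$ of $g(P(x^{(t)}))$, using fresh randomness.
\State Obtain $x^{(t+1)}$ by clipping the coordinates of $x^{(t)}-\hg^{(t)}$ to $[0,K]$.
\EndFor
\State Output a prefix $\bar S$ of $P(x^{(\tau)})$ on which $F$ is smallest.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{Prop:descent}
The set returned by Algorithm~\ref{Algo:descent} has $\E[F(\bar S)]\le\min_S F(S)+\eps$.
\end{proposition}

\begin{proof}
Let $S^\star$ minimize $F$ and put $x^\star=K\vec 1_{S^\star}$. For $x\in\{0,\dots,K\}^n$, let $\Delta(x)$ be the least value of $F(S)-F(S^\star)$ over the prefixes $S$ of $P(x)$. The sets $S_k=\{i:x_i\ge k\}$ are such prefixes, and $x=\sum_{k=1}^K\vec 1_{S_k}$. With $g=g(P(x))$, Lemma~\ref{Lem:greedy} gives
\[
\langle g,x-x^\star\rangle=\sum_{k=1}^K\bigl(g(S_k)-g(S^\star)\bigr)\ \ge\ \sum_{k=1}^K\bigl(F(S_k)-F(S^\star)\bigr)\ \ge\ K\Delta(x).
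\]
Clipping does not increase the distance to $x^\star$. Expanding $\|x^{(t)}-\hg^{(t)}-x^\star\|_2^2$ and using $\|g\|_1\le4$, we get
\[
\E\bigl[\|x^{(t+1)}-x^\star\|_2^2\bigm| x^{(t)}\bigr]\ \le\ \|x^{(t)}-x^\star\|_2^2-\frac{2K}{C}\Delta(x^{(t)})+\frac4C .
\]
Take expectations and sum over $t$. Since $\|x^{(0)}-x^\star\|_2^2\le nK^2$,
\[
\E[F(\bar S)]-F(S^\star)=\frac1N\sum_{t=0}^{N-1}\E[\Delta(x^{(t)})]\ \le\ \frac{CnK}{2N}+\frac2K\ \le\ \eps . \qedhere
\]
\end{proof}

With $C=O(\log n)$, there are $O(n\log(n)/\eps^2)$ steps of $O(\log n)$ queries each. This completes the proof that $O(n\log^2(n)/\eps^2)$ queries suffice.

\section{Nearly Linear Approximate Submodular Minimization}
\label{Sec:final}

It remains to keep the permutations $P^\ell$ and $Q^\ell$ sorted as the point moves.

\subsection{Data Structures}

The permutation $P^\ell$ is sorted by the keys $y_i\bmod2^\ell$, and $Q^\ell$ by the keys $(y_i+2^{\ell-1})\bmod2^\ell$, with ties broken by index. The structure $\ds(y)$ stores $y$ and the lengths $|A^\ell|$. It also holds each of these $2b+1$ permutations as a doubly linked list, indexed by a balanced search tree with subtree sizes. Such a tree supports insertion, deletion, finding the position of an element, and finding the element at a position, each in time $O(\log n)$~\cite[Chapter~14]{CLRS09}.

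\begin{proposition}\label{Prop:data}
The structure $\ds(y)$ can be built in time $O(bn\log n)$ and updated in time $O(b\log n)$ when one label changes. Given $\ds(y)$ and the partial sums of $|g(\id)|$, Algorithm~\ref{Algo:sample} takes time $O((b+\log n)\cdot\eo+b\log n)$.
\end{proposition}

\begin{proof}
Each list is built by $n$ insertions. The keys of $i$ depend only on $y_i$, so an update is one deletion and one insertion per list. Apart from its queries and the arithmetic on their answers, Algorithm~\ref{Algo:sample} only has to find $i=L_k$ and the position of $i$ in each list.
\end{proof}

If powers of $\log(1/\eps)$ are ignored, as in \cite{ALS20}, we can take $y=x^{(t)}$ and $b=\lceil\log_2(K+1)\rceil$, and we are done. The classical theorem of \cite{HRRS19} has no such factors. To match it for arbitrarily small $\eps$, we shorten the labels by shrinking large gaps.

\begin{lemma}\label{Lem:labels}
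From $x\in\Z^n$ one can compute in time $O(n\log n)$ a vector $y\in\Z^n$ such that, for all $e\in\Z^n$ with $\|e\|_1\le n$, we have $P(y+e)=P(x+e)$ and all entries of $y+e$ lie in $[0,(n+1)^2)$.
\end{lemma}

\begin{proof}
Let $P=P(x)$. Set $y_{P_n}=n$ and $y_{P_k}=y_{P_{k+1}}+\min\{x_{P_k}-x_{P_{k+1}},\,n+1\}$ for $k<n$. Then $n\le y_i<n^2+n$, which gives the range. For $i\ne j$, the differences $y_i-y_j$ and $x_i-x_j$ are either equal, or have the same sign and both exceed $n$ in absolute value. As $|e_i-e_j|\le n$, they still have the same sign after adding $e_i-e_j$.
\end{proof}

\subsection{Classical and Quantum Approximate Submodular Minimization}

\begin{theorem}\label{Thm:main}
For any submodular $F:2^V\to[-1,1]$ and any $\eps>0$, a classical algorithm finds a set $\bar S$ with $\E[F(\bar S)]\le\min_{S\subseteq V}F(S)+\eps$ in time $O\bigl(n\log^2(n)/\eps^2\cdot(\eo+\log n)\bigr)$.
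\end{theorem}

\begin{proof}
Compute $g(\id)$ and the partial sums of $|g(\id)|$. Let $b=\lceil2\log_2(n+1)\rceil$ and run Algorithm~\ref{Algo:descent} with $C=4(2b+1)$, updating $x$ in place and saving a copy at time $\tau$. Whenever $n$ divides $t$, compute $y$ from $x^{(t)}$ by Lemma~\ref{Lem:labels} and build $\ds(y)$. In between, apply to $y$ each unit change made to $x$. The lemma ensures that $y$ always consists of $b$-bit labels with $P(y)=P(x^{(t)})$. By Theorem~\ref{Thm:sample}, Algorithm~\ref{Algo:sample} on input $y$ supplies the required samples, and Proposition~\ref{Prop:descent} bounds the error.

There are $N=O(n\log(n)/\eps^2)$ steps. By Proposition~\ref{Prop:data}, each takes time $O(\log n\cdot\eo+\log^2n)$, and rebuilding adds $O(n\log^2n)$ once every $n$ steps. The computation of $g(\id)$ and the choice of the output take time $O(n\cdot\eo+n\log n)$.
\end{proof}

\begin{corollary}[Main theorems of \cite{HRRS19}]\label{Cor:both}
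For any submodular $F:2^V\to[-1,1]$ and any $\eps>0$, a set $\bar S$ with $\E[F(\bar S)]\le\min_{S\subseteq V}F(S)+\eps$ can be found in classical time $\so(n^{3/2}/\eps^2\cdot\eo)$, and in quantum time $\so(n^{5/4}/\eps^{5/2}\cdot\log(1/\eps)\cdot\eo)$.
\end{corollary}

\begin{proof}
The running time in Theorem~\ref{Thm:main} is $\so(n/\eps^2\cdot\eo)$, which is within both bounds. A quantum computer runs the same algorithm by querying its oracle on basis states and measuring the answers.
\end{proof}

\end{document}
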